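\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newcommand{\DF}{D_{\mathcal{F}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}

\title{On the Interaction Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The interaction distance is the trace distance from a quantum state to the nearest free-fermion state in an arbitrary set of modes. Equivalently, it is the total variation distance from a probability distribution to the nearest distribution of independent bits, under the best binary labeling. Three conjectures on this distance by Meichanetzidis \emph{et al.} are settled. The conjectured formula for flat spectra, which covers parafermion chains and Abelian string-net models at their fixed points, is proved for every rank. The conjecture that a zero mode never changes the distance is disproved by a spectrum of rank 16. The conjectured universal bound $3-2\sqrt2\approx0.172$ is also disproved, and the supremum over all states is shown to be exactly $1-1/\e\approx0.632$. The corresponding supremum in relative entropy is one nat. If states of $n$ qubits are compared with free states of $n$ modes, the largest distance is instead $1-\Theta(n^{-1/2})$, and it stays bounded away from one only if exponentially many modes are allowed. With polynomially many modes, the distance tends to one for the ground state of the colored Motzkin spin chain.
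\end{abstract}

\section{Introduction}

Describing a many-body system in terms of independent particles is one of the oldest strategies in quantum physics. For fermions without interactions the description is exact, and it extends to subsystems: the eigenvalues of a reduced density matrix form a product of two-point distributions \cite{Peschel03}. After Li and Haldane \cite{Li08} showed how much of the physics of a state can be read from these eigenvalues, it became natural to ask how far a general spectrum can be from such a product.

In 2017, Turner \emph{et al.} \cite{Turner17} made this question precise by introducing the \emph{interaction distance} $\DF$, which is the trace distance to the nearest state that is free in some set of fermionic modes. It has since been used to study spin chains, interacting fermions, and violations of Wick's theorem \cite{Pachos18,Patrick19,Matos21,Pachos22}. The underlying problem is classical. The outcomes of a source are to be labeled by binary words so that the bits are as close to independent as possible. With relative entropy in place of total variation, this is the problem of factorial codes posed by Barlow \emph{et al.} \cite{Barlow89} and later studied in \cite{Painsky16}.

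Few exact values of $\DF$ are known. It was shown in \cite{Turner17} that the largest distance for two modes is $1/6$. Meichanetzidis \emph{et al.} \cite{Meichanetzidis18} then studied the flat spectra $U_N=(1/N,\ldots,1/N)$ of parafermion chains and Abelian string-net models, and they made three conjectures.
\begin{enumerate}
\item \emph{Flat spectra:} $\DF(U_N)=3-N/2^n-2^{n+1}/N$, where $n=\lfloor\log_2N\rfloor$. They proved that this is an upper bound, proved equality for $N\le6$, and checked it numerically up to $N=256$.
\item \emph{Zero modes:} $\DF(\rho\otimes U_2)=\DF(\rho)$ for every $\rho$. This was supported by computations on random spectra.
\item \emph{Maximum distance:} $\DF(\rho)\le3-2\sqrt2$ for every $\rho$, so that flat spectra are asymptotically the most interacting ones. This was supported by numerical maximization over spectra of rank up to eight.
\end{enumerate}
To our knowledge, all three have remained open.

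In this paper, we prove the first conjecture and disprove the other two. We also determine the bound that replaces $3-2\sqrt2$, which depends on how many modes the free state may have. In \cite{Turner17}, this number is taken to be at most linear in the system size, but spectra may also be padded with zeros, so we treat both the limited and the unlimited case. Without a limit, the supremum of $\DF$ is $1-1/\e$. With $n$ modes and spectra of rank at most $2^n$, it is $1-\Theta(n^{-1/2})$. The results are summarized in Table~\ref{tab}. The proofs use the fact that the logarithms of a free spectrum are the values of an affine function on the vertices of a hypercube. For flat spectra, this gives pairs of levels with a fixed ratio or a fixed product. For the maximum distance, it gives a sum of independent random variables, which cannot spread its mass efficiently over many separated scales.

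\begin{table}[t]
\renewcommand{\arraystretch}{1.2}
\caption{The conjectures of \cite{Meichanetzidis18} and the results of this paper.}
\label{tab}
\centering
\begin{tabular}{llll}
\hline
Quantity & Conjectured & Proved here & Location\\
\hline
$\DF(U_N)$, with $x=N/2^{\lfloor\log_2N\rfloor}$ & $3-x-2/x$ & $3-x-2/x$ & Theorem~\ref{th:flat}\\
$\DF(\rho)-\DF(\rho\otimes U_2)$ & $0$ & can be positive & Theorem~\ref{th:zero}\\
Supremum, any number of modes & $3-2\sqrt2$ & $1-1/\e$ & Theorem~\ref{th:max}\\
Supremum, $n$ modes & at most $3-2\sqrt2$ & $1-\Theta(n^{-1/2})$ & Theorem~\ref{th:modes}\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}

\subsection{Notation Convention}

A \emph{spectrum} is a finitely supported probability vector $\rho=(\rho_1,\rho_2,\ldots)$ in nonincreasing order, padded with zeros. Its entries are called \emph{levels}, and its \emph{rank} is the number of nonzero levels. Inequalities between spectra are understood level by level, and $\rho\otimes\pi$ is the sorted list of the products $\rho_j\pi_k$. We write $z_+=\max(z,0)$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

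\subsection{Free Spectra}

A spectrum $\sigma$ is \emph{free with $m$ modes} if it is the sorted list of the numbers
\begin{align}
\sigma(w)=\prod_{i=1}^m\frac{t_i^{w_i}}{1+t_i},\qquad w\in\{0,1\}^m,
\end{align}
for some $1\ge t_1\ge\cdots\ge t_m\ge0$. Mode $i$ is \emph{occupied} in the word $w$ if $w_i=1$, and it is a \emph{zero mode} if $t_i=1$. Modes with $t_i=0$ are never occupied, and we add or remove them as convenient.

Let $W$ be a random word with distribution $\sigma$. Its bits are independent, with means $p_i=t_i/(1+t_i)$. With $\epsilon_i=\ln(1/t_i)$, the \emph{entanglement energy} is
\begin{align}\label{eq:S}
S=-\ln\sigma(W)=\sum_i\ln(1+t_i)+\sum_i\epsilon_iW_i .
\end{align}
Its mean $H$ is the entropy of $\sigma$.

\subsection{The Interaction Distance}

The trace distance between two unitary orbits is attained by matching the eigenvalues in sorted order \cite{Turner17}. We therefore define the \emph{overlap} and the distance of two spectra as
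\begin{align}
\omega(\rho,\sigma)=\sum_k\min(\rho_k,\sigma_k),\qquad
D(\rho,\sigma)=\frac12\sum_k|\rho_k-\sigma_k|=1-\omega(\rho,\sigma).
\end{align}
Let $D_m(\rho)$ be the infimum of $D(\rho,\sigma)$ over free spectra with $m$ modes. It is nonincreasing in $m$, and the \emph{interaction distance} is $\DF(\rho)=\inf_mD_m(\rho)$.

\begin{example}[Three modes]\label{ex:three}
Let $\rho=(1/2,1/14,\ldots,1/14)$, of rank eight. Let $\sigma$ have three modes, and put $v=\sigma_1=\prod_i(1+t_i)^{-1}$. By the arithmetic--geometric mean inequality, the three words with one occupied mode have total probability $v\sum_it_i\ge g(v)$, where $g(v)=3v^{2/3}-3v$. Hence
\begin{align*}
D(\rho,\sigma)\ge\max\bigl\{1/2-v,\ (v-1/2)_++g(v)-3/14\bigr\}.
\end{align*}
For $v\le0.32$, the first term is at least $0.18$. On $[0.32,0.5]$, we have $g(v)\ge g(1/2)$ by concavity, and on $[0.5,1]$ the function $v+g(v)$ is increasing. Thus
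\begin{align*}
D_3(\rho)\ge g(1/2)-3/14=0.1755\ldots>3-2\sqrt2=0.1715\ldots
\end{align*}
The conjectured bound therefore fails already for three modes, if no further modes may be added.
\end{example}

\section{Flat Spectra}

In this section, we prove the first conjecture. Let $2^n<N<2^{n+1}$ and $x=N/2^n$, and let $\sigma$ be any free spectrum, written with $m\ge n+2$ modes. Define
\begin{align}
\varphi(s)=\frac{s(1-s)}{1+s},\qquad s_x=\min\Bigl\{x-1,\frac{2-x}{x}\Bigr\}.
\end{align}
The function $\varphi$ increases on $[0,\sqrt2-1]$, where it reaches $3-2\sqrt2$. Moreover, $0<s_x\le\sqrt2-1$ and
\begin{align}\label{eq:phi}
\varphi(s_x)=\frac{(x-1)(2-x)}{x}=3-x-\frac2x .
\end{align}

\subsection{Three Lower Bounds}

For $0\le\beta<1$, let $f_\beta(z)=(\min(1,z)-\beta)_+$. Only $N$ levels contribute to the overlap with $U_N$, and $\min(1,z)\le\beta+f_\beta(z)$. Therefore,
\begin{align}\label{eq:dual}
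\omega(U_N,\sigma)\le\beta+\frac1N\sum_wf_\beta\bigl(N\sigma(w)\bigr).
\end{align}
The next three lemmas follow from different choices of $\beta$. The first applies when strongly biased modes carry enough weight.

\begin{lemma}[Strongly biased modes]\label{lem:light}
Let $0<s\le\sqrt2-1$. If some set $J$ of modes has $t_i\le s$ for all $i\in J$ and $\prod_{i\in J}(1+t_i)\ge1+s$, then $D(U_N,\sigma)\ge\varphi(s)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:light}.
\end{IEEEproof}

The second applies when $\sigma$ is close to a spectrum with $n+1$ modes.

\begin{lemma}[Few significant modes]\label{lem:few}
If $\prod_{i\ge n+2}(1+t_i)\le1+s_x$, then $D(U_N,\sigma)\ge\varphi(s_x)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:few}.
\end{IEEEproof}

The third applies when $n+2$ modes are only mildly biased. In this case, either $\sigma$ has too much mass outside its $N$ largest levels, or its levels are too unequal.

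\begin{lemma}[Many significant modes]\label{lem:many}
If $t_{n+2}\ge\sqrt2-1$, then $D(U_N,\sigma)\ge\varphi(s_x)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:many}.
\end{IEEEproof}

\subsection{The Exact Distance}

\begin{theorem}[Flat spectra]\label{th:flat}
For all $N\ge1$, $n=\lfloor\log_2N\rfloor$, and $m\ge n+1$,
\begin{align*}
\DF(U_N)=D_m(U_N)=3-\frac{N}{2^n}-\frac{2^{n+1}}{N}.
\end{align*}
\end{theorem}
\begin{IEEEproof}
The upper bound is the construction of \cite{Meichanetzidis18}. Take $n$ zero modes and one mode with $t_{n+1}=x-1$. This gives $2^n$ levels $1/N$ and $2^n$ levels $(x-1)/N$, so the overlap is $x+2/x-2$.

The lower bound is trivial for $N=2^n$. Otherwise, let $\sigma$ be any free spectrum and put $t=t_{n+2}$. If $t\le s_x$, then either Lemma~\ref{lem:few} applies, or Lemma~\ref{lem:light} applies with $s=s_x$ and $J=\{n+2,n+3,\ldots\}$. If $s_x<t\le\sqrt2-1$, then Lemma~\ref{lem:light} with $s=t$ and $J=\{n+2\}$ gives $D(U_N,\sigma)\ge\varphi(t)\ge\varphi(s_x)$. If $t>\sqrt2-1$, then Lemma~\ref{lem:many} applies. The result follows from \eqref{eq:phi}.
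\end{IEEEproof}

Consequently, the values given in \cite{Meichanetzidis18} for the $\mathbb{Z}_N$ parafermion chains and Abelian string-net models at their fixed points are exact.

\section{Zero Modes}

Adding a zero mode to both spectra preserves their distance, so $\DF(\rho\otimes U_2)\le\DF(\rho)$. The next theorem shows that the inequality can be strict. The reason is that a free spectrum can have almost all of its levels in equal pairs without having a zero mode.

\begin{theorem}[A zero mode can reduce the distance]\label{th:zero}
Let $t=9/10$, and let $\rho$ have the levels $2t/Z$, $2t^2/Z$, $2t^3/Z$, and $2t^4/Z$ with multiplicities $3$, $5$, $5$, and $3$, where $Z=6t+10t^2+10t^3+6t^4=24.7266$. Then
\begin{align*}
\DF(\rho\otimes U_2)\le D_5(\rho\otimes U_2)<0.004<0.005\le\DF(\rho).
\end{align*}
\end{theorem}
\begin{IEEEproof}
Take five modes with $t_i=t$. Since $(1+t)^5=24.76099>Z$, only the first level of this free spectrum exceeds the corresponding level of $\rho\otimes U_2$. The distance is therefore $(1+t)^{-5}-t/Z<0.004$.

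Suppose now that a free spectrum $\sigma$, with any number of modes, has $D(\rho,\sigma)\le0.005$. Every level of $\sigma$ is then within $0.005$ of that of $\rho$. Since $\rho_1<0.073$ and $\rho_{16}>0.053$, we get $\sigma_1\le0.078$, $\sigma_{16}\ge0.048$, and $\sigma_{17}\le0.005$. Let $G=\{i:\sigma_1t_i\ge\sigma_{16}\}$. The 16 most likely words occupy only modes in $G$. Moreover, $t_i>0.6$ for $i\in G$, so occupying one more mode of $G$ in any of these words gives a probability above $0.005$, and hence another of these words. They are thus exactly the words supported on $G$, and $|G|=4$.

Complementation within $G$ shows that $\sigma_k\sigma_{17-k}$ is constant for $1\le k\le16$. In addition, $\sigma_2=\sigma_1t_1$, $\sigma_3=\sigma_1t_2$, and $\sigma_4\ge\sigma_1t_1t_2$. It follows that
\begin{align*}
\frac{\sigma_1\sigma_4}{\sigma_2\sigma_3}\ge1,\qquad
\frac{\sigma_{13}\sigma_{16}}{\sigma_{14}\sigma_{15}}\le1 .
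\end{align*}
For $\rho$, these two ratios are $t$ and $1/t$. The sum of $|\ln(\sigma_k/\rho_k)|$ over the eight indices involved is therefore at least $2\ln(10/9)$. Since $|\sigma_k-\rho_k|\ge0.048\,|\ln(\sigma_k/\rho_k)|$ for $k\le16$, we obtain $D(\rho,\sigma)\ge0.048\ln(10/9)>0.005$, a contradiction.
\end{IEEEproof}

\section{The Maximum Interaction Distance}

In this section, we determine how large the distance can be, first without and then with a limit on the number of modes. The extremal spectra spread their weight over many scales, a feature they share with the embezzling states of van Dam and Hayden \cite{vanDam03}.

\subsection{Unlimited Number of Modes}

The upper bound comes from the elementary one-hot labeling, which assigns one mode to each level.

\begin{lemma}[One mode per level]\label{lem:onehot}
For every spectrum $\rho$ of rank $r$, there is a free spectrum $\sigma$ with $r$ modes such that $\sigma_k>\rho_k/\e$ for all $k\le r$.
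\end{lemma}
\begin{IEEEproof}
Let $t_k=\rho_k$. The word in which only mode $k$ is occupied has probability $\rho_k/\prod_j(1+\rho_j)>\rho_k/\e$. Hence, at least $k$ words have probability above $\rho_k/\e$.
\end{IEEEproof}

To show that no labeling does better in the worst case, we need an anti-concentration inequality. Fox, Kwan, and Sauermann \cite{Fox21} proved that a linear form in Bernoulli variables with a common parameter tending to zero takes any given nonzero value with probability at most $1/\e+o(1)$. The following lemma gives the same constant for arbitrary parameters and for a whole lacunary family of intervals, apart from a bounded number of them.

\begin{lemma}[Lacunary intervals]\label{lem:lac}
Let $0<\delta\le1/\e$, $\Lambda=\ln(1/\delta)$, $R\ge20\Lambda^2/\delta$, and $I_j=[R^j-1,R^j+1]$ for $j\ge1$. Let $X=a_0+\sum_{i=1}^ma_iW_i$, where all $a_i\ge0$ and the $W_i$ are independent Bernoulli variables with means $p_i<1$. Then there is a set $\mathcal{E}$ of at most $\Lambda^2/\delta+2$ indices such that
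\begin{align*}
\Pr\Bigl\{X\in\bigcup_{j\notin\mathcal{E}}I_j\Bigr\}\le\frac1\e+6\delta .
\end{align*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:lac}.
\end{IEEEproof}

\begin{theorem}[Maximum interaction distance]\label{th:max}
Every spectrum satisfies $\DF(\rho)<1-1/\e$, and
\begin{align*}
\sup_\rho\DF(\rho)=1-\frac1\e .
\end{align*}
\end{theorem}
\begin{IEEEproof}
The strict upper bound follows from Lemma~\ref{lem:onehot}. For the lower bound, fix $\delta$ and an integer $R$ as in Lemma~\ref{lem:lac}, and an integer $K\ge(\Lambda^2/\delta+2)/\delta$. Let $\rho$ consist of $K$ blocks, where block $j=1,\ldots,K$ has $K^{R^j-1}$ levels equal to $K^{-R^j}$. Every block has mass $1/K$.

Given a free $\sigma$, apply Lemma~\ref{lem:lac} to $X=S/\ln K$, with $S$ as in \eqref{eq:S}. Divide the indices $k$ with $\rho_k>0$ into three groups.
\begin{itemize}
\item The first group consists of those with $\sigma_k/\rho_k\notin[1/K,K]$. Here $\min(\rho_k,\sigma_k)\le(\rho_k+\sigma_k)/K$ and $\sqrt{\rho_k\sigma_k}\le(\rho_k+\sigma_k)/\sqrt K$.
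\item The second consists of the remaining indices in blocks $j\in\mathcal{E}$. Its mass under $\rho$ is at most $\delta$.
\item The third consists of all others. An index of this group in block $j$ has $-\ln\sigma_k/\ln K\in I_j$, so the mass of the group under $\sigma$ is at most $1/\e+6\delta$.
\end{itemize}
Summing over the groups, and using the Cauchy--Schwarz inequality for the second estimate, we obtain
\begin{align}
\omega(\rho,\sigma)&\le\frac2K+\frac1\e+7\delta,\\
\sum_k\sqrt{\rho_k\sigma_k}&\le\frac{2}{\sqrt K}+\sqrt\delta+\sqrt{\frac1\e+6\delta}.\label{eq:fid}
\end{align}
Both bounds are uniform in $\sigma$. Letting $\delta\to0$, so that $K\to\infty$, completes the proof.
\end{IEEEproof}

The same spectra are extremal for factorial codes. The \emph{redundancy} of a one-to-one labeling of a finite source by binary words of a common length is the sum of the entropies of the bits minus the entropy of the source \cite{Barlow89}.

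\begin{corollary}[Factorial codes]\label{cor:kl}
The infimum of the redundancy over all labelings and lengths equals $\inf_\sigma\sum_k\rho_k\ln(\rho_k/\sigma_k)$, where $\sigma$ ranges over free spectra. Its supremum over all sources $\rho$ is exactly one nat.
\end{corollary}
\begin{IEEEproof}
The redundancy of a labeling is the least relative entropy from the labeled source to a product distribution. For a fixed product distribution, the rearrangement inequality shows that the sorted labeling is best. This proves the first statement. The upper bound follows from Lemma~\ref{lem:onehot}. The lower bound follows from \eqref{eq:fid}, because the relative entropy is at least $-2\ln\sum_k\sqrt{\rho_k\sigma_k}$ by Jensen's inequality.
\end{IEEEproof}

\subsection{Limited Number of Modes}

Lemma~\ref{lem:onehot} uses $2^n$ modes for a state of $n$ qubits. To quantify what can be done with fewer, define the worst-case overlap
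\begin{align}
\Omega(n,m)=1-\sup\{D_m(\rho):\rho\text{ has rank at most }2^n\}.
\end{align}

\begin{theorem}[Limited number of modes]\label{th:modes}
For $1\le n\le m\le2^n$ and $L=3+2\ln(m/n)$,
\begin{align*}
c\Bigl(\frac1{\sqrt n}+\frac Ln\Bigr)\le\Omega(n,m)\le C\sqrt{\frac Ln}.
\end{align*}
In particular, $\Omega(n,n)=\Theta(n^{-1/2})$. As $n\to\infty$, $\Omega(n,m)\to0$ if and only if $\ln m=o(n)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:modes}.
\end{IEEEproof}

\subsection{A Spin Chain at Maximal Distance}

Distances close to one also occur in ground states of local Hamiltonians. It is enough that the entanglement energy fluctuates on the scale of its own size.

\begin{theorem}[Large energy fluctuations]\label{th:fluct}
Let $\rho^{(\ell)}$ be a sequence of spectra, and let $S_\ell=-\ln\rho^{(\ell)}_k$, where the index $k$ is drawn from $\rho^{(\ell)}$. Suppose that $b_\ell\to\infty$ and that $S_\ell/b_\ell$ converges in distribution to a law without atoms. If $\ln m_\ell=o(b_\ell)$, then $D_{m_\ell}(\rho^{(\ell)})\to1$.
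\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:fluct}.
\end{IEEEproof}

The colored Motzkin chain of Movassagh and Shor \cite{Movassagh16} is a nearest-neighbor spin chain with a unique ground state. With $\kappa\ge2$ colors and $2\ell$ sites, its half-chain spectrum has, for each height $y=0,\ldots,\ell$, exactly $\kappa^y$ levels proportional to $M_{\ell,y}^2$ \cite{Movassagh16}. Here $M_{\ell,y}$ counts the nonnegative paths from $0$ to $y$ with $\ell$ steps in $\{-1,0,1\}$, with weight $\kappa$ for each downward step.

\begin{corollary}[Colored Motzkin chain]\label{cor:motzkin}
For fixed $\kappa\ge2$ and $\ln m_\ell=o(\sqrt\ell)$, the distance $D_{m_\ell}$ of this half-chain spectrum tends to one.
\end{corollary}
\begin{IEEEproof}
Let $P(y)\propto\kappa^yM_{\ell,y}^2$ be the total mass at height $y$. Let $Y_j$ be the random walk whose steps $-1,0,1$ have probabilities proportional to $\sqrt\kappa,1,\sqrt\kappa$, and let $v$ be the variance of a step. Then $\kappa^{y/2}M_{\ell,y}$ is proportional to the probability that this walk stays nonnegative for $\ell$ steps and ends at $y$. The ballot theorem \cite{Takacs67} states that
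\begin{align*}
\Pr\{Y_1,\ldots,Y_{\ell+1}>0,\ Y_{\ell+1}=y+1\}=\frac{y+1}{\ell+1}\Pr\{Y_{\ell+1}=y+1\}.
\end{align*}
Hence $P(y)\propto(y+1)^2\Pr\{Y_{\ell+1}=y+1\}^2$. By the local central limit theorem, $y/\sqrt\ell$ converges in distribution to the density proportional to $\xi^2\e^{-\xi^2/v}$ on $\xi>0$. The tails are controlled by $\max_y\Pr\{Y_\ell=y\}=O(\ell^{-1/2})$ and $\E Y_\ell^4=O(\ell^2)$. Finally, $S_\ell=y\ln\kappa-\ln P(y)$, and the last term is nonnegative with mean at most $\ln(\ell+1)$. Theorem~\ref{th:fluct} applies with $b_\ell=\sqrt\ell$.
\end{IEEEproof}

\section{Conclusions}

We settled the three conjectures of \cite{Meichanetzidis18} on the interaction distance. The formula for flat spectra holds for every rank, and additional modes never improve it. A zero mode, however, can reduce the distance of a general spectrum. Flat spectra are also far from extremal: the supremum of the distance is $1-1/\e$ with unlimited modes and $1-\Theta(n^{-1/2})$ with $n$ modes.

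Two quantitative questions remain. The spectra in the proof of Theorem~\ref{th:max} have very large rank, and we have not determined the smallest rank at which the distance with unlimited modes exceeds $3-2\sqrt2$. The bounds in Theorem~\ref{th:modes} have the same order when $m=O(n)$ and when $\ln m$ is proportional to $n$, but the exact order between these regimes is open.

\appendices

\section{Proof of Lemma~\ref{lem:light}}\label{app:light}

Each factor $1+t_i$ is at most $1+s$, so after discarding modes from $J$ we may assume that $Z=\prod_{i\in J}(1+t_i)$ lies in $[1+s,(1+s)^2]$. Group together the words that agree outside $J$. Within a group, the values $N\sigma(w)$ are $u\pi_y$ for $y\in\{0,1\}^J$, where $u\ge0$ depends on the group and $\pi_y=\prod_{i\in J}t_i^{y_i}$. Thus $\pi_0=1$, $\pi_y\le s$ for $y\ne0$, and $\sum_y\pi_y=Z$. With $\alpha=(1-s)/(1+s)$, we claim that
\begin{align}\label{eq:claimA}
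F(u):=\sum_yf_s(u\pi_y)\le\alpha uZ .
\end{align}
We will use $f_s(z)\le(1-s)z$ and
\begin{align}\label{eq:Z}
s+Z-1\le\frac{Z}{1+s}.
\end{align}
The latter holds because $Zs/(1+s)\le s(1+s)\le1-s$ for $s\le\sqrt2-1$.

If $u\le1$, only $y=0$ contributes, and $F(u)\le(1-s)u\le\alpha uZ$. If $u\ge1/s$, then
\begin{align*}
F(u)\le(1-s)\bigl(1+u(Z-1)\bigr)\le(1-s)u(s+Z-1)\le\alpha uZ
\end{align*}
by \eqref{eq:Z}. If $1\le u\le1/s$, then $f_s(u\pi_y)\le(u-1)\pi_y$ for $y\ne0$, so $F(u)\le1-s+(u-1)(Z-1)$. This affine function of $u$ is at most $\alpha uZ$ at $u=1$, and by \eqref{eq:Z} also at $u=1/s$. This proves \eqref{eq:claimA}.

The quantities $uZ$ sum to $N$ over all groups. Hence, \eqref{eq:dual} with $\beta=s$ gives $\omega(U_N,\sigma)\le s+\alpha=1-\varphi(s)$.

\section{Proof of Lemma~\ref{lem:few}}\label{app:few}

Let $\zeta=\prod_{i\ge n+2}(1+t_i)-1$ and $\alpha=x-1$. By assumption, $\zeta\le\alpha$ and $\zeta\le(2-x)/x$. Pair each word on the first $n+1$ modes with its complement. For each of the $2^n$ pairs, let $u\ge v$ be the two values of $N\sigma$ with all other modes empty. The product $q=uv$ is the same for all pairs. The other modes multiply $u$ and $v$ by factors $\pi_y$, with $\pi_0=1$ and $\sum_{y\ne0}\pi_y=\zeta$. Therefore,
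\begin{align}\label{eq:mass}
\sum_{\text{pairs}}(1+\zeta)(u+v)=N .
\end{align}
In particular, $2^{n+1}\sqrt q\le N$, so $q<1$ and $v<1$. Define
\begin{align*}
\beta=\max(q,\zeta),\qquad\gamma=1-\beta-\alpha(1+\beta)=2-x-x\beta .
\end{align*}
We claim that every pair satisfies
\begin{align}\label{eq:claimB}
F:=\sum_y\bigl[f_\beta(u\pi_y)+f_\beta(v\pi_y)\bigr]\le\alpha(1+\zeta)(u+v)+\gamma .
\end{align}
The terms $f_\beta(v\pi_y)$ with $y\ne0$ vanish, and $\sum_{y\ne0}f_\beta(u\pi_y)\le(u\zeta-\beta)_+$. There are three cases.

\emph{Case $u\ge1$.} Here $v\le q\le\beta$, so $F\le1-\beta+(u\zeta-\beta)_+$. The right-hand side of \eqref{eq:claimB} is $1-\beta+\alpha G$, where $G=(1+\zeta)(u+v)-1-\beta$. Since $u+v\ge1+q$, we have $G\ge0$. Since $\alpha+\alpha\zeta-\zeta\ge0$, we also have
\begin{align*}
\alpha G-(u\zeta-\beta)\ge u(\alpha+\alpha\zeta-\zeta)-\alpha+(1-\alpha)\beta\ge(1-\alpha)(\beta-\zeta)\ge0 .
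\end{align*}

\emph{Case $u<1$ and $v\ge\beta$.} Here $F=u+v-2\beta$ and $u+v\le1+q\le1+\beta$. Thus
\begin{align*}
\alpha(u+v)+\gamma-F=(1-\alpha)(1+\beta-u-v)\ge0 .
\end{align*}

\emph{Case $u<1$ and $v<\beta$.} Since $q=uv\le v$, we must have $\beta=\zeta$, and hence $\gamma\ge0$. Then
\begin{align*}
F=(u-\zeta)_+\le(1-\zeta)u=\bigl(\alpha(1+\zeta)+\gamma\bigr)u\le\alpha(1+\zeta)(u+v)+\gamma .
\end{align*}

This proves \eqref{eq:claimB}. Summing it over all pairs and using \eqref{eq:dual} and \eqref{eq:mass} gives
\begin{align*}
\omega(U_N,\sigma)\le\beta+\alpha+\frac\gamma x=x+\frac2x-2=1-\varphi(s_x).
\end{align*}

\section{Proof of Lemma~\ref{lem:many}}\label{app:many}

Suppose that $D(U_N,\sigma)<\varphi(s_x)$. We first show that the first $n+2$ energies $\epsilon_i$ cannot all be small, and then derive a contradiction from the characteristic function of $S$.

\subsection{A Lower Bound on the Energies}

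Let $\sigma'$ be the marginal of $\sigma$ on the first $n+2$ modes, and let $T$ be the projection of the $N$ most likely words onto these modes. Put $\mu=|T|/2^{n+2}$ and $\delta=1-\sigma'(T)$. Then $\mu\le x/4$ and $\delta\le D(U_N,\sigma)<3-x-2/x$. Let $A=\sum_w(2^{-n-2}\sigma'(w))^{1/2}$. The Cauchy--Schwarz and arithmetic--geometric mean inequalities give
\begin{align*}
A&\le\sqrt{\mu(1-\delta)}+\sqrt{(1-\mu)\delta}
\le\frac12\Bigl[\frac{3\mu}2+\frac{2(1-\delta)}3+\frac{1-\mu}2+2\delta\Bigr]
=\frac12\Bigl[\frac76+\mu+\frac{4\delta}3\Bigr]\\
&\le\frac12\Bigl[\frac76+4-\frac{13x}{12}-\frac8{3x}\Bigr]
\le\frac12\Bigl[\frac{31}6-\frac{2\sqrt{26}}3\Bigr]<0.884 .
\end{align*}
On the other hand,
\begin{align*}
A^{-2}=\prod_{i\le n+2}\frac{2(1+t_i)}{(1+\sqrt{t_i})^2}
=\prod_{i\le n+2}\Bigl(1+\tanh^2\frac{\epsilon_i}4\Bigr)
\le\exp\Bigl(\frac1{16}\sum_{i\le n+2}\epsilon_i^2\Bigr).
\end{align*}
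It follows that
\begin{align}\label{eq:energy}
\sum_{i\le n+2}\epsilon_i^2>3.94 .
\end{align}

\subsection{The Characteristic Function}

For $y\ge0$, we have $\sin^2y\le3y^2/(3+y^2)$. This is trivial for $y^2\ge3/2$, and otherwise it follows from $\csc^2y\ge y^{-2}+1/3$. It implies
\begin{align}\label{eq:trig}
1-\e^{-y}\ge\frac23\sin^2y,\qquad\e^y-1\ge2\sin^2y .
\end{align}
The first inequality is trivial for $y\ge\ln3$. For $y\le\ln3$, concavity gives $1-\e^{-y}\ge2y/(3\ln3)$, while $\sin^2y\le\sqrt3\,y/2\le y/\ln3$. The second inequality follows from
\begin{align*}
(\e^y-1)\Bigl(1+\frac{y^2}3\Bigr)-2y^2\ge y\Bigl(1-\frac{3y}2+\frac{y^2}2+\frac{y^3}6\Bigr)=\frac y6\bigl[(y-1)^2(y+5)+1\bigr]\ge0 .
\end{align*}
Applying \eqref{eq:trig} to $z=\e^{y}$ and $z=\e^{-y}$, respectively, shows that
\begin{align*}
f_{1/4}(z)\le z\Bigl(\frac34-\frac12\sin^2\ln z\Bigr),\qquad z>0 .
\end{align*}
Inserting this in \eqref{eq:dual} yields
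\begin{align}\label{eq:cf}
D(U_N,\sigma)\ge\frac12\E\sin^2(\ln N-S)\ge\frac14\Bigl(1-\bigl|\E\,\e^{2\mathrm{i}S}\bigr|\Bigr).
\end{align}

By \eqref{eq:S}, $|\E\,\e^{2\mathrm{i}S}|^2=\prod_i\bigl(1-4p_i(1-p_i)\sin^2\epsilon_i\bigr)$. For $i\le n+2$, the assumption gives $\epsilon_i\le\ln(1+\sqrt2)$. Hence $4p_i(1-p_i)\ge2(\sqrt2-1)$ and $\sin\epsilon_i\ge0.875\,\epsilon_i$, so that $4p_i(1-p_i)\sin^2\epsilon_i\ge0.63\,\epsilon_i^2$. By \eqref{eq:energy}, $|\E\,\e^{2\mathrm{i}S}|\le\e^{-1.24}<0.29$. Now \eqref{eq:cf} gives $D(U_N,\sigma)>0.177>3-2\sqrt2\ge\varphi(s_x)$, a contradiction.

\section{Proof of Lemma~\ref{lem:lac}}\label{app:lac}

Let class $1$ consist of the modes with $a_i\le R+1$. For $j\ge2$, let class $j$ consist of those with $R^{j-1}+1<a_i\le R^j+1$. A class is \emph{occupied} if $W_i=1$ for at least one of its modes. The event $X\in I_j$ forces all classes above $j$ to be unoccupied. Let $\e^{-\lambda_j}$ be the probability that class $j$ is unoccupied. Then $\lambda_j$ is at least the sum of the $p_i$ in class $j$.

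Let $j_0\ge1$ be the smallest index with $\sum_{j>j_0}\lambda_j\le\Lambda$. Put $\eta=\delta/\Lambda$, and call a class $j>j_0$ \emph{rare} if $\lambda_j\le\eta$. Let $Y$ be $a_0$ plus the contribution to $X$ of the classes up to $j_0$, and let $\mu=\E Y$. The set $\mathcal{E}$ consists of $j_0$, all $j>j_0$ that are not rare, and all $j$ with $R^j/4\le\mu\le4R^j$. Since $R>16$, we have $|\mathcal{E}|\le\Lambda^2/\delta+2$.

Let $\nu$ be the number of occupied modes in the classes above $j_0$. Since $\E\nu\le\Lambda$,
\begin{align}\label{eq:nu}
\Pr\{\nu>R/8\}\le8\Lambda/R .
\end{align}
We split the event that $X\in I_j$ for some $j\notin\mathcal{E}$ into three parts.

\subsection{Intervals Below $j_0$}

If $j<j_0$, all classes from $j_0$ upward are unoccupied. By the minimality of $j_0$, this part has probability at most $\e^{-\Lambda}=\delta$.

\subsection{Intervals Whose Class Is Unoccupied}

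Suppose that $X\in I_j$, where $j>j_0$, $j\notin\mathcal{E}$, and class $j$ is unoccupied. If also $\nu\le R/8$, then $0\le X-Y\le\nu(R^{j-1}+1)\le R^j/4$, so $Y\in[R^j/2,2R^j]$. Since $\mu<R^j/4$ or $\mu>4R^j$, it follows that
\begin{align*}
|Y-\mu|\ge\max\{\mu/2,\ R^{j_0+1}/4\}.
\end{align*}
This condition does not depend on $j$. The variance of $Y$ is at most $2R^{j_0}\mu$, so the condition has probability at most $16/R$ by Chebyshev's inequality. By \eqref{eq:nu}, this part has probability at most $(8\Lambda+16)/R\le1.2\,\delta$.

\subsection{Intervals Whose Class Is Occupied}

For a rare class $j$, let $Z_j$ be the contribution to $X$ of the rare classes below $j$. We claim that every interval $I$ of length $2$ satisfies
\begin{align}\label{eq:conc}
\Pr\{Z_j\in I\}\le\Pr\{Z_j=0\}+2\eta+8\Lambda/R .
\end{align}
All nonzero values of $Z_j$ exceed $2$, so the claim is clear if $0\in I$. Otherwise, suppose that $\nu\le R/8$ and that $h$ is the highest occupied rare class below $j$. Then $R^{h-1}+1<Z_j\le R^{h+1}/4$. The interval $I$ meets this range for at most two values of $h$, and each rare class is occupied with probability at most $\eta$. Together with \eqref{eq:nu}, this proves \eqref{eq:conc}.

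Conditioning on all modes that do not enter $Z_j$, we obtain
\begin{align*}
\Pr\{X\in I_j,\ \text{class $j$ occupied}\}\le\Pr\{\text{$j$ is the only occupied rare class}\}+\lambda_j(2\eta+8\Lambda/R).
\end{align*}
Let $\lambda$ be the sum of $\lambda_j$ over the rare classes. The first terms sum to
\begin{align*}
\e^{-\lambda}\sum_{j\text{ rare}}(\e^{\lambda_j}-1)\le\e^{\eta}\lambda\e^{-\lambda}\le\e^{\eta-1}\le\frac1\e+\delta .
\end{align*}
The second terms sum to at most $2\eta\Lambda+8\Lambda^2/R\le2.4\,\delta$. Adding the three parts proves the lemma.

\section{Proof of Theorem~\ref{th:modes}}\label{app:modes}

\subsection{Moments of the Entanglement Energy}

Let $\sigma$ be free with $m$ modes. Put $X_i=\epsilon_i(W_i-p_i)$, $V=\sum_i\E X_i^2$, and $B=\sum_i\E|X_i|^3$. For any $1\le n\le m$ and $L=3+2\ln(m/n)$,
\begin{align}\label{eq:mom}
V\le L(H+n),\qquad B\le L^2(H+n).
\end{align}
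Indeed, $\E|X_i|^r\le p_i\epsilon_i^r$ for $r=2,3$, and $\sum_ip_i\epsilon_i\le H$. The modes with $\epsilon_i\le L$ thus contribute at most $L^{r-1}H$. For the other modes, $p_i\epsilon_i^r\le\e^{-\epsilon_i}\epsilon_i^r\le\e^{-L}L^r$, and $mL\e^{-L}=nL\e^{-(L+3)/2}\le n$.

The nonuniform Berry--Esseen inequality \cite{Bikelis66,Chen01} states that independent centered variables with $V>0$ satisfy
\begin{align*}
\Bigl|\Pr\Bigl\{\sum_iX_i\le z\Bigr\}-\Phi\bigl(z/\sqrt V\bigr)\Bigr|\le\frac{CB}{(\sqrt V+|z|)^3}
\end{align*}
for all real $z$, where $\Phi$ is the standard normal distribution function. At distance at least $d$ from its mean, a normal density with variance $V$ is at most $CV/d^3$. Hence, every interval $I$ at distance at least $d>0$ from $H$ satisfies
\begin{align}\label{eq:local}
\Pr\{S\in I\}\le C\,\frac{|I|V+B}{d^3}\le C(|I|+L)\frac{L(H+n)}{d^3}.
\end{align}
This is trivially true also when $V=0$.

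\subsection{The Upper Bound}

We may assume that $L\le n/16$, since otherwise the bound holds with $C=4$. Let $\Delta=\lceil\sqrt{nL}\rceil$ and $M=\lfloor n/\Delta\rfloor$, so that $1/M\le4\sqrt{L/n}$. Let $\rho$ consist of blocks $j=0,\ldots,M-1$, where block $j$ has $2^{j\Delta}$ levels equal to $\e^{-\theta_j}$ and
\begin{align*}
\theta_j=\ln M+j\Delta\ln2\le2n .
\end{align*}
Each block has mass $1/M$, and the rank is at most $2^n$.

Given $\sigma$, put $d_j=|\theta_j-H|$ and $\xi_j=d_j/\Delta$. Every interval of length one contains at most four of the $\xi_j$. The blocks with $\xi_j<1$ thus contribute at most $4/M$ to the overlap.

Consider a block with $\xi=\xi_j\ge1$. Its indices $k$ with $\sigma_k<\e^{-\theta_j}/\xi^2$ contribute at most $1/(M\xi^2)$. Its other indices contribute at most
\begin{align}\label{eq:int}
\E\bigl[\min(1,\e^{S-\theta_j});\,S\le\theta_j+2\ln\xi\bigr]
=\int_0^\infty\e^{-y}\Pr\{\theta_j-y\le S\le\theta_j+2\ln\xi\}\,dy .
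\end{align}
The range $y>d_j/2$ contributes at most $\e^{-d_j/2}\le C/(\xi^2\Delta)$. For $y\le d_j/2$, the interval in \eqref{eq:int} is at distance at least $d_j/2$ from $H$, because $2\ln\xi\le\xi\le d_j/2$. Furthermore, $H+n\le3n+d_j$, and $L(n+d_j)/d_j^3\le2/(\xi^2\Delta)$ since $nL\le\Delta^2$ and $L\le\Delta$. By \eqref{eq:local}, the integral \eqref{eq:int} is at most $C(L+\ln\xi)/(\xi^2\Delta)$. Summing over the blocks gives
\begin{align*}
\omega(\rho,\sigma)\le C\Bigl(\frac1M+\frac L\Delta\Bigr)\le C\sqrt{\frac Ln}.
\end{align*}

\subsection{The Lower Bound $c/\sqrt n$}

Any $\rho$ of rank at most $2^n$ is a mixture $\rho=\sum_{r\le2^n}g_rU_r$, with $g_r=r(\rho_r-\rho_{r+1})\ge0$. Let $\mathcal{A}$ be a set of ranks with total weight $g(\mathcal{A})>0$. If $r\sigma_r\ge\tau$ for all $r\in\mathcal{A}$, then $\sigma\ge\tau U_r$ for these $r$, and therefore
\begin{align*}
\omega(\rho,\sigma)\ge\min\{\tau,\ g(\mathcal{A})\}.
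\end{align*}
It thus suffices to cover $\{1,\ldots,2^n\}$ by $O(\sqrt n)$ sets, each of which admits a free spectrum with at most $n$ modes and $\tau\ge c/\sqrt n$.

Take $a$ zero modes and $b$ modes with $p_i=1/3$, and let $h=\log_23-2/3\approx0.918$. There are $2^a\binom bj$ words in which exactly $j$ of the $b$ biased modes are occupied. Each has probability $v_j=2^{-(a+hb)-(j-b/3)}$. By Stirling's formula, there is a constant $c_1>0$ such that, for large $b$, their total probability is at least $c_1/\sqrt b$ whenever $|j-b/3|\le3\sqrt b$.

Suppose that $|\log_2r-a-hb|\le2\sqrt b$, and choose the integer $j$ with
\begin{align*}
\frac{c_1}{2r\sqrt b}<v_j\le\frac{c_1}{r\sqrt b}.
\end{align*}
If $b$ exceeds an absolute constant $b_0$, then $|j-b/3|\le3\sqrt b$. At least $r$ words then have probability $v_j$, so $r\sigma_r\ge c_1/(2\sqrt b)$.

Fix an integer $i_0\ge14$ with $i_0^2>b_0$. For each integer $i$ with $i_0\le i\le\sqrt{n/2}$, take $b=i^2$ and two values of $a$.
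\begin{itemize}
\item Choosing $a+hb\in[i^2+i,i^2+i+1)$ covers $\log_2r\in[i^2,(i+1)^2]$.
\item Choosing $a+hb\in(n-i^2-i-1,n-i^2-i]$ covers $\log_2r\in[n-(i+1)^2,n-i^2]$.
\end{itemize}
In both cases $a\ge0$ and $a+b\le n$. For $n\ge2i_0^2$, these sets cover $i_0^2\le\log_2r\le n-i_0^2$. The two remaining ranges are covered, with $\tau=2^{-i_0^2}$, by $i_0^2$ and by $n$ zero modes, respectively. For $n<2i_0^2$, the spectrum with $n$ zero modes covers all ranks with $\tau=2^{-2i_0^2}$.

\subsection{The Lower Bound $cL/n$}

If $m<2n+2$, then $L$ is bounded and the previous bound suffices. Otherwise, let $k=\lfloor\log_2(m-n)\rfloor$, so that $cL\le k\le n$. Cover the ranks by the sets $\{r:2^a\le r\le2^{a+k}\}$ for $a=0,k,2k,\ldots$ with $a<n$. One of these sets, $\mathcal{A}$, has $g(\mathcal{A})\ge k/(2n)$.

For $r\in\mathcal{A}$, let $r'=2^a\lfloor r/2^a\rfloor$. Then $r'\ge r/2$ and $U_r\ge U_{r'}/2$. The spectrum $\rho'=\sum_{r\in\mathcal{A}}g_rU_{r'}/g(\mathcal{A})$ therefore satisfies $\rho\ge g(\mathcal{A})\rho'/2$. It has the form $U_{2^a}\otimes\pi$, where $\pi$ has rank at most $2^k$. Lemma~\ref{lem:onehot}, applied to $\pi$, gives a free $\sigma\ge\rho'/\e$ with at most $a+2^k\le m$ modes. Hence $\omega(\rho,\sigma)\ge\min\{k/(4n),1/\e\}\ge cL/n$.

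\section{Proof of Theorem~\ref{th:fluct}}\label{app:fluct}

Fix $0<\delta<1/4$, let $\ell$ be so large that $b_\ell\ge1$, and write $\rho=\rho^{(\ell)}$. Let $\sigma$ be free with $m_\ell$ modes and entropy $H$, and put $d=\delta\max(b_\ell,H)$. Divide the indices $k$ into three groups.

The first group has $|-\ln\sigma_k-H|>d$. By Chebyshev's inequality and \eqref{eq:mom} with $n=1$, its mass under $\sigma$ is at most
\begin{align*}
\frac{(3+2\ln m_\ell)(H+1)}{d^2}\le\frac{2(3+2\ln m_\ell)}{\delta^2b_\ell},
\end{align*}
which tends to zero.

The second group has $|-\ln\rho_k-H|\le2d$. With $y=H/b_\ell$, its mass under $\rho$ is
\begin{align*}
\Pr\bigl\{|S_\ell/b_\ell-y|\le2\delta\max(1,y)\bigr\}.
\end{align*}
The limit law has no atoms, so the distribution functions of $S_\ell/b_\ell$ converge uniformly. This mass is therefore at most $\psi(\delta)+o(1)$, where $\psi(\delta)$ is the supremum over $y\ge0$ of the same probability under the limit law. The limiting distribution function is uniformly continuous and tends to one at infinity, so $\psi(\delta)\to0$ as $\delta\to0$.

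All remaining indices have $|\ln(\rho_k/\sigma_k)|>d$, and they contribute at most $2\e^{-\delta b_\ell}$ to the overlap. The three bounds are uniform in $\sigma$. Letting first $\ell\to\infty$ and then $\delta\to0$ completes the proof.

\end{document}
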